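\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\M}{\mathrm M}
\newcommand{\sS}{\mathsf S}
\newcommand{\sR}{\mathsf R}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{cor}{Corollary}[theorem]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

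\title[Two-sided testing on Sobolev spaces]{Two-sided testing and Sobolev regularity of Calder\'on--Zygmund operators on domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a $k$-smooth singular integral on a uniform domain $\Omega\subset\R^d$. We give necessary and sufficient testing conditions for $\nabla^kT$ to map $W^{k,p}(\Omega,w)$ into $L^p(\Omega,w)$, for every $k\ge1$, $1<p<\infty$ and $w\in A_p$. The operator is tested on polynomials, and its adjoint on explicit functions of the images of polynomials. The tests are scalar for $p\le2$ and quadratic for $p>2$. Carleson conditions on the individual symbols, of the kind used by Prats--Tolsa and by Di Plinio--Green--Wick, are sufficient with no loss in the exponent. For $w=1$ they are necessary for all $T$ exactly when $k=1$ or $p>d-1$. The main tool is an $L^p$ version of the Culiuc--Treil embedding theorem for arbitrary matrix measures.
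\end{abstract}
\maketitle

\section{Introduction}

The theorem of David and Journ\'e \cite{DJ} decides whether a singular integral is bounded on $L^2$ from the action of the operator and of its adjoint on constants. This article gives a criterion of the same kind for the Sobolev estimate
\begin{equation}\label{e:main}
\|\nabla^kTf\|_{L^p(\Omega,w)}\lesssim\|f\|_{W^{k,p}(\Omega,w)},\qquad f\in C_c^\infty(\R^d).
\end{equation}
Throughout, $d\ge2$, $k\ge1$, $1<p<\infty$, $w\in A_p$, and $\Omega$ is a uniform domain or all of $\R^d$. The operator $T$ is a $k$-smooth singular integral on $\Omega$, see Definition \ref{d:si}. An example is the compression $T_\Omega=\one_\Omega T(\one_\Omega\,\cdot)$ of a smooth Calder\'on--Zygmund operator on $\R^d$.

\subsection{Summary of the main results and comparison with past literature}

Prats and Tolsa \cite{PT} treated compressions of convolution operators to Lipschitz domains, with $w=1$. They characterized \eqref{e:main} when $p>d$ or $k=1$. In the remaining cases they found a sufficient condition involving the tree Carleson measures of \cite{ARS}.

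Di Plinio, Green and Wick \cite{DGW} reached general kernels, uniform domains and weights, by resolving $\nabla^kT$ into a wavelet operator and one paraproduct for each monomial of degree at most $k$. Their testing theorem leaves two gaps when $p\le d$. First, conditions at the exponent $p$ give \eqref{e:main} only with a Lorentz--Sobolev norm on the right, and the strong estimate requires a larger exponent; see also \cite{DGW2}. Second, necessity is proved for each paraproduct separately, whereas \eqref{e:main} concerns their sum.

More recently, Di Plinio \cite{DP} characterized sparse bounds for $\nabla^kT$ on $\R^d$ by $L^\infty$ and $\mathrm{BMO}$ conditions on the symbols. These are more restrictive than boundedness on one fixed space. Capacitary criteria in Hilbertian settings appear in \cite{CM,FMS}.

\subsubsection*{The testing theorem}
Write $\cL=\nabla^kT$ and extend functions on $\Omega$ by zero. Let $\PP_m$ be the space of real polynomials of degree at most $m$, and let $N=\dim\PP_{k-1}$. A cube $Q$ is \emph{small} if $\ell(Q)\le1$. Fix cutoffs $\one_{2Q}\le\phi_Q\le\one_{3Q}$ by translating and dilating one smooth function, and put $|P|_Q=\ell(Q)^{-k}\sup_Q|P|$.

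A \emph{test pair} $(Q,P)$ consists of a small cube $Q$ and a polynomial $P\in\PP_{k-1}$; if $3Q\subset\Omega$, we also allow $P\in\PP_k$. The forward testing condition is
\begin{equation}\label{F}\tag{F}
\|\one_Q\cL(\phi_QP)\|_{L^p(w)}\lesssim|P|_Q\,w(Q)^{1/p}\qquad\text{for all test pairs }(Q,P).
\end{equation}
It implies that $\cL P$, for $P\in\PP_{k-1}$, and $\cL f$, for $f\in C_c^\infty(\R^d)$, lie in $L^p(Q,w)$ for every cube $Q$. The dual test functions on a small cube $Q$ are
\[
\mathfrak T(Q)=\Big\{\one_Q\Big(\sum_{l=1}^N|\cL P_l|^2\Big)^{\frac p2-1}\cL P_1:\ P_1,\dots,P_N\in\PP_{k-1}\Big\}.
\]
For $p=2$ these are the functions $\one_Q\nabla^kTP$. For $k=1$ they are the multiples of $\one_Q|\nabla T1|^{p-2}\nabla T1$. The dual testing condition is
\begin{equation}\label{D}\tag{D}
\Big|\int\cL f\cdot b\,w\Big|\lesssim\|\nabla^kf\|_{L^p(w)}\|b\|_{L^{p'}(w)},\qquad b\in\mathfrak T(Q),\quad f\in C_c^\infty(Q).
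\end{equation}
It bounds $\cL^*(bw)$ in the negative Sobolev space on $Q$. We also use the quadratic versions of these conditions, in the spirit of Vuorinen \cite{Vu}:
\begin{align}
\big\|\big(\one_{Q_i}\cL(\phi_{Q_i}P_i)\big)\big\|_{L^p(w;\ell^2)}&\lesssim\big\|\big(|P_i|_{Q_i}\one_{Q_i}\big)\big\|_{L^p(w;\ell^2)},\label{F2}\tag{F$_2$}\\
\Big|\sum_i\int\cL f_i\cdot b_i\,w\Big|&\lesssim\|(\nabla^kf_i)\|_{L^p(w;\ell^2)}\|(b_i)\|_{L^{p'}(w;\ell^2)}.\label{D2}\tag{D$_2$}
\end{align}
They are required for all finite families of test pairs $(Q_i,P_i)$, and of $b_i\in\mathfrak T(Q_i)$, $f_i\in C_c^\infty(Q_i)$, respectively.

\begin{theorem}\label{t:A}
Estimate \eqref{e:main} holds if and only if \eqref{F2} and \eqref{D2} hold. If $1<p\le2$, it holds if and only if \eqref{F} and \eqref{D} hold.
\end{theorem}

\subsubsection*{Carleson conditions on the symbols}
For $|\gamma|\le k-1$ define the symbols and the associated measures
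\[
a_\gamma(x)=\frac1{\gamma!}\cL\big[(\cdot-x)^\gamma\big](x),\qquad \mathrm d\mu_\gamma=|a_\gamma|^pw\dd x .
\]
With $\sigma=w^{1-p'}$, consider the condition of Kerman--Sawyer type \cite{KS}
\begin{equation}\label{C}\tag{C}
\sum_{Q\in\cD(J)}\ell(Q)^{(k-|\gamma|-d)p'}\sigma(Q)\,\mu_\gamma(Q)^{p'}\lesssim\mu_\gamma(J)<\infty,
\end{equation}
for all $|\gamma|\le k-1$ and all small cubes $J$. Here $\cD(J)$ is the family of dyadic subcubes of $J$.

\begin{theorem}\label{t:B}
Conditions \eqref{F} and \eqref{C} imply \eqref{e:main}. They are also necessary if $k=1$, or if $w=1$ and $p>d-1$.
\end{theorem}

\begin{cor}\label{c:B}
Let $w=1$ and $p>d-1$, and let $T$ be a $k$-smooth singular integral on $\R^d$ which is bounded on $W^{k,p}(\R^d)$. Then $T_\Omega$ satisfies \eqref{e:main} if and only if its symbols are functions satisfying \eqref{C}.
\end{cor}

This applies to the Beurling transform on any planar uniform domain, for all $k$ and $p$. The thresholds in both theorems are sharp.

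\begin{theorem}\label{t:C}
Let $k\ge2$, $1<p\le d-1$, $w=1$, and let $\Omega$ be a half-space.
\begin{itemize}
\item[(i)] There is a smooth Calder\'on--Zygmund operator on $\R^d$ whose compression satisfies \eqref{e:main} but not \eqref{C}.
\item[(ii)] If $p>2$, there is one whose compression satisfies \eqref{F} and \eqref{D2}, but not \eqref{e:main}.
\end{itemize}
\end{theorem}

In particular, the assertion in the introduction of \cite{DGW} that the Carleson conditions on the individual symbols are necessary for every $k$ fails in this range; see Remark \ref{r:tree}. Theorem \ref{t:C} rests on cancellation in a tangential derivative. That the coefficients of a bounded differential operator need not be multipliers was observed by Maz'ya and Shaposhnikova \cite[Ch.~10]{MS}. Our examples are not convolutions. For convolution kernels with $k\ge2$ and $p\le d-1$, Theorem \ref{t:A} applies, but we do not decide whether \eqref{C} is necessary.

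\subsubsection*{Matrix measures}
In \S\ref{s:red} we show that $\cL$ differs from the differential operator
\[
Lf=\sum_{|\gamma|\le k-1}a_\gamma\,\partial^\gamma f
\]
by a bounded operator. The terms of $L$ cannot be separated, so bounding $L$ is a trace problem for a matrix measure with no regularity at all. Culiuc and Treil \cite{CT} proved the $L^2$ Carleson embedding theorem for such measures by a Bellman function argument. Proposition \ref{p:key} provides a substitute in $L^p$, by stopping times and induction on the dimension. It uses the shifted Young functions of Diening and Ettwein \cite{DE}. A related stopping construction, for positive operators on $L^p(\ell^2)$, appears in \cite{HV}.

\subsection*{Notational conventions}
Inputs are real valued, and $\cL f$ takes values in a finite-dimensional real Hilbert space, which covers complex kernels. Cubes are half-open and parallel to the axes, with center $c(Q)$ and side $\ell(Q)$. Functions in $C_c^\infty(Q)$ are supported in the interior of $Q$. A \emph{bump on $Q$} is a function $\alpha\in C_c^\infty(Q)$ with $|\nabla^j\alpha|\lesssim_j\ell(Q)^{-j}$ for all $j$. We write $\langle u\rangle_Q$ for the average of $|u|$ on $Q$, and $\M$ for the maximal operator. For a sequence indexed by cubes, $\sS t=(\sum_Qt_Q^2\one_Q)^{1/2}$.

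A \emph{tree} is a finite family $\cT\subset\cD(J)$ which contains $J$ and all ancestors in $\cD(J)$ of its members; $J$ is its \emph{top}. Given $\cF\subset\cT$ containing the top, the \emph{children} $F'$ of $F\in\cF$ are the maximal members of $\cF$ strictly inside $F$, and $E_F=F\setminus\bigcup F'$. The tree $\cC(F)$ consists of the cubes of $\cT$ whose smallest ancestor in $\cF$ is $F$.

Implicit constants may depend on $d,k,p,\Omega,[w]_{A_p}$, on the constants in Definition \ref{d:si}, and on the testing constants assumed. We do not track the dependence on $[w]_{A_p}$.

\section{The toolbox}

\subsection{Singular integrals and their symbols}
\begin{definition}\label{d:si}
A \emph{$k$-smooth singular integral on $\Omega$} is a continuous linear map $T:C_c^\infty(\Omega)\to C_c^\infty(\Omega)'$ with the following properties, for some $c>0$ and $0<\delta<1$. Off the diagonal, $T$ has a kernel $K$, and $\cK=\nabla_x^kK$ satisfies
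\begin{gather*}
|K(x,y)|\lesssim|x-y|^{-d},\qquad|\cK(x,y)|\lesssim|x-y|^{-d-k},\\
|\cK(x,y)-\cK(x',y)|\lesssim|x-x'|^\delta|x-y|^{-d-k-\delta},
\end{gather*}
the last whenever $|x-x'|\le c\min\{|x-y|,\dist(x,\partial\Omega)\}$. Moreover, weak boundedness holds: $|\langle T\alpha,\chi\rangle|\lesssim|Q|$ for all bumps $\alpha,\chi$ on a cube $Q$ with $c^{-1}Q\subset\Omega$.
\end{definition}

This is the class of $(k,0)$-forms of \cite{DGW}, except that no regularity in $y$ is required. If $f$ is smooth on $\R^d$ and $|f(y)|\lesssim(1+|y|)^{k-1}$, the distribution $\cL f$ is defined by cutting $f$ off near the support of the test function and integrating the rest against $\cK$. Thanks to the H\"older estimate, the same procedure defines $\langle\cL P,\chi\rangle$ for $P\in\PP_k$ and $\int\chi=0$.

If $P\in\PP_{k-1}$, then $|\cL((1-\phi_Q)P)|\lesssim|P|_Q$ on $Q$. Under \eqref{F}, the symbols $a_\gamma$ are therefore functions, and Taylor's formula gives $LP=\cL P$ for $P\in\PP_{k-1}$. Set
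\[
m_Q=\one_Q\sum_{|\gamma|\le k-1}\ell(Q)^{k-|\gamma|}|a_\gamma| .
\]
Note that $m_Q\le\frac{\ell(Q)}{\ell(J)}m_J$ when $Q\subset J$. Let $P_{Q,\beta}=\ell(Q)^{k-|\beta|}(\cdot-c(Q))^\beta$. Expanding $(\cdot-x)^\gamma$ around $c(Q)$ gives
\begin{equation}\label{e:mpoint}
m_Q\lesssim\one_Q\Big(1+\sum_{|\beta|\le k-1}|\cL(\phi_QP_{Q,\beta})|\Big).
\end{equation}
Thus \eqref{F}, H\"older's inequality and the $A_p$ condition yield, for small $Q$,
\begin{equation}\label{e:morrey}
\|m_Q\|_{L^p(w)}\lesssim w(Q)^{1/p},\qquad\int m_Q\lesssim|Q| .
\end{equation}

\subsection{Uniform domains}
We use two properties of $\Omega$. The first is that $\partial\Omega$ is porous, by the corkscrew condition: every small cube $Q$ contains a cube of comparable side at distance $\gtrsim\ell(Q)$ from $\partial\Omega$. The second is Chua's theorem \cite{Ch} that $W^{k,p}(\Omega,w)$ has a bounded extension operator into $W^{k,p}(w):=W^{k,p}(\R^d,w)$.

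It is consequently enough to prove \eqref{e:main} with $\|f\|_{W^{k,p}(w)}$ on the right. Indeed, mollifying and truncating an extension of $f|_\Omega$ gives functions $f_n\in C_c^\infty(\R^d)$ which converge to that extension in $W^{k,p}(w)$ and to $f$ in $C^\infty(\Omega)$. Then $\cL f_n\to\cL f$ as distributions on $\Omega$.

\begin{remark}
The weights in \cite{DGW} are only assumed to lie in the class $A_p(\Omega)$. This is no more general. With Lebesgue measure, $\Omega$ is a space of homogeneous type, so the reverse H\"older inequality \cite{HPR} and doubling give $w^{1+\varepsilon}\in A_p(\Omega)$ for some $\varepsilon>0$. Wolff's theorem \cite[Thm.~IV.5.5]{GR} then extends $w$ to an $A_p$ weight.
\end{remark}

\subsection{Smooth atoms}
Let $Q$ range over a dyadic grid, and let $\chi_Q$ be bumps with mean zero on a fixed dilate of $Q$. Wilson's theorem \cite{Wi} on the intrinsic square function and its dual state that
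\begin{equation}\label{e:LP}
\big\|\sS\big(|Q|^{-1}\langle u,\chi_Q\rangle\big)\big\|_{L^p(w)}\lesssim\|u\|_{L^p(w)},\qquad
\Big\|\sum_Qt_Q\chi_Q\Big\|_{L^p(w)}\lesssim\|\sS t\|_{L^p(w)} .
\end{equation}
Derivatives of bumps have mean zero. Hence, for arbitrary bumps $\alpha_Q$ on a fixed dilate of small cubes $Q$,
\begin{equation}\label{e:synth}
\Big\|\sum_Qt_Q\ell(Q)^k\alpha_Q\Big\|_{W^{k,p}(w)}\lesssim\|\sS t\|_{L^p(w)} .
\end{equation}

We recall the converse construction of \cite{FJ}. Take a radial $\theta\in C_c^\infty(B(0,\frac12))$ with vanishing moments up to order $k$ and $\int_0^\infty\hat\theta(s\xi)^2\frac{\mathrm ds}s=1$ for $\xi\ne0$. Write $\theta_s=s^{-d}\theta(\cdot/s)$. Then $\Theta=\int_1^\infty\theta_s*\theta_s\frac{\mathrm ds}s$ is smooth, supported in the unit ball, and has integral one. Given a dyadic scale $\ell_0$ and $u\in C_c^\infty(\R^d)$, put
\[
u^Q=\Theta_{\ell_0}*(\one_Qu)\ \text{ if }\ell(Q)=\ell_0,\qquad
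u^Q=\int_{\ell(Q)}^{2\ell(Q)}\theta_s*\big(\one_Q(\theta_s*u)\big)\frac{\mathrm ds}s\ \text{ if }\ell(Q)<\ell_0 .
\]
For dyadic $s\le\ell_0$ we have $\sum_{\ell(Q)\ge s}u^Q=\Theta_s*u$, which tends to $u$ in $C_c^\infty$ as $s\to0$. Each $u^Q$ is a multiple of a bump on $3Q$, with mean zero if $\ell(Q)<\ell_0$. By \eqref{e:LP} and integration by parts, we may write
\begin{equation}\label{e:atoms}
\begin{aligned}
f^Q&=t_Q\ell(Q)^k\alpha_Q,&\quad\|\sS t\|_{L^p(w)}&\lesssim\|\nabla^kf\|_{L^p(w)}+\ell_0^{-k}\|f\|_{L^p(w)},\\
g^S&=u_S\chi_S,&\|\sS u\|_{L^{p'}(\sigma)}&\lesssim\|g\|_{L^{p'}(\sigma)},
\end{aligned}
\end{equation}
where $\alpha_Q$ and $\chi_S$ are bumps on $3Q$ and $3S$.

Two standard embeddings will also be used; see \cite[\S5]{FJ} for the second. With $J$ ranging over all cubes of the grid, and for $\kappa_Q,u\ge0$,
\begin{align}
\sup_J\frac1{|J|}\sum_{Q\in\cD(J)}\kappa_Q\lesssim1\ &\implies\ \sum_Q\kappa_Q\inf_Qu\lesssim\int u,\label{e:cet}\\
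\sup_J\big\langle\sS(\beta\one_{\cD(J)})\big\rangle_J\lesssim1\ &\implies\ \sum_Q|Q||\beta_Qt_Q|\lesssim\int\sS t .\label{e:bmo}
\end{align}

\section{Reduction to a differential operator}\label{s:red}

\begin{proposition}\label{p:rem}
If \eqref{F} holds, then $\sR=\cL-L$ satisfies $\|\sR f\|_{L^p(\Omega,w)}\lesssim\|f\|_{W^{k,p}(w)}$ for all $f\in C_c^\infty(\R^d)$.
\end{proposition}

Fix a large constant $\mathsf w$. Let $\mathcal W$ be the family of maximal dyadic cubes $W$ with $\mathsf w\ell(W)\le1$ and $\mathsf wW\subset\Omega$. These cubes partition $\Omega$, and the cubes $6W$ have bounded overlap. The following local estimate is proved in \S\ref{ss:local}.

\begin{lemma}\label{l:local}
If $W\in\mathcal W$ and $f,g\in C_c^\infty(6W)$, then $|\langle\sR f,g\rangle|\lesssim\|\nabla^kf\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)}$.
\end{lemma}

\subsection{Main line of proof of Proposition \ref{p:rem}}
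As in \cite{PT,DGW}, we subtract a polynomial on each $W$. Let $\sP_Qf\in\PP_{k-1}$ be the Taylor polynomial of $f$ averaged against a smooth bump on $Q$. It satisfies $\sup_Q|\sP_Qf|\lesssim\langle f\rangle_Q$ and the Poincar\'e inequalities. Put $f_W=\phi_{2W}(f-\sP_Wf)$. Since $\sR$ annihilates $\PP_{k-1}$, on the interior of $2W$ we have
\[
\sR f=\sR f_W+\int_\Omega\cK(\cdot,y)\,(1-\phi_{2W})(f-\sP_Wf)(y)\dd y .
\]
By Lemma \ref{l:local} and the weighted Poincar\'e inequality, the first term has $L^p(2W,w)$ norm $\lesssim\|\nabla^kf\|_{L^p(6W,w)}$. The $p$-th powers of these norms sum as required.

The second term is $\lesssim\sum_{j\ge2}(2^j\ell(W))^{-k}\langle f-\sP_Wf\rangle_{2^jW}$. For $1\le i\le j$,
\[
\sup_{2^jW}|\sP_{2^iW}f-\sP_{2^{i-1}W}f|\lesssim2^{(j-i)(k-1)}(2^i\ell(W))^k\langle\nabla^kf\rangle_{2^iW} .
\]
We telescope up to $2^jW$. If $2^j\ell(W)>1$, we stop at the dilate of side one and bound what remains by $(2^j\ell(W))^{k-1}\M f(x)$. At $x\in2W$ the second term is thus at most a multiple of
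\[
\M f(x)+\sum_{i\ge1,\ 2^i\ell(W)\le1}\langle\nabla^kf\rangle_{2^iW} .
\]
If $\mathsf w\ell(W)>\frac12$, the sum has boundedly many terms and is $\lesssim\M(\nabla^kf)(x)$.

Otherwise $\dist(W,\partial\Omega)\lesssim\ell(W)$. The sum is then $\lesssim\sum_{Q\in\mathcal S}\langle\nabla^kf\rangle_{3Q}\one_Q(x)$, where $\mathcal S$ is the family of small dyadic cubes with $\dist(Q,\partial\Omega)\lesssim\ell(Q)$. By porosity, each $Q\in\mathcal S$ has a subset of comparable measure on which the distance to $\partial\Omega$ is $\sim\ell(Q)$. These subsets have bounded overlap, so
\[
\sum_{Q\in\mathcal S}\langle\nabla^kf\rangle_{3Q}\int_Q|g|\lesssim\int\M(\nabla^kf)\,\M g\lesssim\|\nabla^kf\|_{L^p(w)}\|g\|_{L^{p'}(\sigma)} .
\]
This completes the proof.\qed

\subsection{Proof of Lemma \ref{l:local}}\label{ss:local}
Decompose $f$ and $g$ by \eqref{e:atoms} with $\ell_0=\ell(W)$. Poincar\'e's inequality gives $\|\sS t\|_{L^p(w)}\lesssim\|\nabla^kf\|_{L^p(w)}$. All atoms are supported in a fixed dilate of $W$, hence well inside $\Omega$. It suffices to bound
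\[
\sum_{Q,S}t_Qu_S\,\ell(Q)^k\langle\sR\alpha_Q,\chi_S\rangle,
\]
summed over $\ell(Q),\ell(S)\ge s$, uniformly in $s$. Let $\ell_-\le\ell_+$ be the sides of $Q$ and $S$, let $\varepsilon=\min\{\delta,\frac12\}$, and put
\[
\mathsf a(Q,S)=\ell_-^d\Big(\frac{\ell_-}{\ell_+}\Big)^\varepsilon\Big(1+\frac{|c(Q)-c(S)|}{\ell_+}\Big)^{-d-\varepsilon}.
\]
For each fixed ratio $\ell(Q)/\ell(S)$, the sum over the smaller cube is controlled by a maximal function. The Fefferman--Stein inequality therefore gives
\[
\sum_{Q,S}\mathsf a(Q,S)|t_Qu_S|\lesssim\|\sS t\|_{L^p(w)}\|\sS u\|_{L^{p'}(\sigma)} .
\]
So errors of size $\mathsf a(Q,S)$ are harmless. Call $Q$ and $S$ \emph{near} if $|c(Q)-c(S)|\le C\ell_+$ for a large constant $C$.

\smallskip\noindent\emph{Case 1: $\ell(Q)\le\ell(S)$.}
If the cubes are not near, the size of $\cK$ gives $\ell(Q)^k|\langle\cL\alpha_Q,\chi_S\rangle|\lesssim\mathsf a(Q,S)$. If they are near, move the derivatives onto $\chi_S$ and split $\nabla^k\chi_S$ with the cutoff $\phi_{3Q}$. Weak boundedness and the size of $K$ give the bound
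\[
|Q|\Big(\frac{\ell(Q)}{\ell(S)}\Big)^k\log\frac{2\ell(S)}{\ell(Q)}\lesssim\mathsf a(Q,S).
\]
For the contribution of $L$, sum in $S$ first. The result is $\Theta_{\ell(Q)}*g$, which is $\lesssim\inf_Q\M g$ on $3Q$. Also $\ell(Q)^k|L\alpha_Q|\lesssim m_{3Q}$, and $\sum_{Q\in\cD(J)}\int m_{3Q}\lesssim\int m_{3J}\lesssim|J|$ by \eqref{e:morrey}. By \eqref{e:cet}, this contribution is $\lesssim\int\sS t\,\M g$.

\smallskip\noindent\emph{Case 2: $\ell(S)<\ell(Q)$.}
Now $\int\chi_S=0$. Let $P$ be the Taylor polynomial of degree $k$ of $\ell(Q)^k\alpha_Q$ at $c(S)$, and let $r=\ell(Q)^k\alpha_Q-P$. We claim that $|\langle\sR r,\chi_S\rangle|\lesssim\mathsf a(Q,S)$.

If the cubes are not near, then $P=0$, the term with $L$ vanishes, and the H\"older estimate for $\cK$ proves the claim. If they are near, $\phi_{3S}r$ is $\ell(S)^{k+1}/\ell(Q)$ times a bump on $9S$. By weak boundedness and \eqref{e:morrey}, it contributes $\lesssim|S|\ell(S)/\ell(Q)$. Moreover $|r(y)|\lesssim|y-c(S)|^k\min\{1,|y-c(S)|/\ell(Q)\}$. Hence, by the H\"older estimate, $(1-\phi_{3S})r$ contributes $\lesssim|S|(\ell(S)/\ell(Q))^\delta$.

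It remains to sum the terms $\langle\sR P,\chi_S\rangle$. Only the monomials $x^\gamma$ with $|\gamma|=k$ matter. After summation in $Q$, their coefficients are $\frac1{\gamma!}\partial^\gamma(\Theta_{2\ell(S)}*f)(c(S))$, which are $\lesssim\inf_S\M(\nabla^kf)$. So we must bound
\[
\sum_S|S|\,\beta_S\,|u_S|\inf_S\M(\nabla^kf),\qquad\beta_S=|S|^{-1}\sum_{|\gamma|=k}|\langle\sR x^\gamma,\chi_S\rangle| .
\]
Let $S\in\cD(J)$ with $\ell(J)\le\ell(W)$. We may replace $x^\gamma$ by $P_{J,\gamma}$, because $\sR$ annihilates $\PP_{k-1}$. The H\"older estimate then gives
\[
\langle\sR x^\gamma,\chi_S\rangle=\langle\sR(\phi_{3J}P_{J,\gamma}),\chi_S\rangle+O\big(|S|(\ell(S)/\ell(J))^\delta\big).
\]
By \eqref{F} and \eqref{e:morrey}, $\|\one_{3J}\sR(\phi_{3J}P_{J,\gamma})\|_{L^p(w)}\lesssim w(J)^{1/p}$. Thus \eqref{e:LP} shows that $\|\sS(\beta\one_{\cD(J)})\|_{L^p(w)}\lesssim w(J)^{1/p}$. Since $w\in A_p$, the hypothesis of \eqref{e:bmo} follows, and the sum is $\lesssim\int\sS u\,\M(\nabla^kf)$. H\"older's inequality concludes both cases.\qed

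\section{Domination by test functions for matrix measures}\label{s:key}

In this section $q=p'$, $\nu$ is any measure, $H$ is a real Hilbert space, and $V$ is a real vector space of dimension $N$. Fix a linear map $A:V\to L^p(\nu;H)$. For $g\in L^q(\nu;H)$ define $\xi_Q(g)\in V^*$ by
\[
\xi_Q(g)(v)=\int_Qg\cdot Av\dd\nu .
\]
A \emph{test function on $Q$} is a function $\one_Q(\sum_{l=1}^N|Av_l|^2)^{p/2-1}Av_1$ with $v_l\in V$. Real multiples of test functions are test functions. Constants in this section depend only on $p$ and $N$.

\begin{proposition}\label{p:key}
Let $\cT$ be a tree and $g\in L^q(\nu;H)$. There are finitely many trees $\cC_i\subset\cT$, with tops $Q_i$, and test functions $b_i$ on $Q_i$, such that:
\begin{itemize}
\item[(a)] each cube belongs to boundedly many of the $\cC_i$;
\item[(b)] $\xi_Q(g)=\sum_{i:Q\in\cC_i}\lambda_{Q,i}\,\xi_Q(b_i)$ with $|\lambda_{Q,i}|\le1$, for every $Q\in\cT$;
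\item[(c)] $\|(b_i)\|_{L^q(\nu;\ell^r)}\lesssim\|g\|_{L^q(\nu)}$, where $r=\max\{q,2\}$.
\end{itemize}
\end{proposition}

For $p=2$ this contains the embedding theorem of \cite{CT}, without its explicit dependence on $N$.

\subsection{Shifted Young functions}
For $a,s\ge0$ let $\Phi_a(s)=\frac1p[(a^2+s^2)^{p/2}-a^p]$, and let $\Phi_a^*$ be its conjugate function. The ratio $s\Phi_a'(s)/\Phi_a(s)$ lies between $\min\{p,2\}$ and $\max\{p,2\}$. Hence $\Phi_a$ and $\Phi_a^*$ are doubling, uniformly in $a$, and Young's inequality holds with an arbitrarily small constant in front of either term. Also
\[
\Phi_a(s)\sim(a+s)^{p-2}s^2\sim\Phi_a^*(\Phi_a'(s)),\qquad\Phi_a^*(t)\sim(a^{p-1}+t)^{q-2}t^2 .
\]
If $\tilde a^2=a^2+s_0^2$, then
\begin{equation}\label{e:shift}
\Phi_{\tilde a}(s)+\Phi_a(s_0)\sim\Phi_a(s)+\Phi_a(s_0),\qquad\Phi^*_{\tilde a}(t)\lesssim\Phi_a^*(t)+\Phi_a(s_0).
\end{equation}
Indeed, $\Phi_{\tilde a}(s)\sim\Phi_a(s)$ if $s_0\le a+s$, and otherwise both are $\lesssim s_0^p\sim\Phi_a(s_0)$. The second inequality follows from the first by conjugation.

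\subsection{The inductive statement}
Given $x_1,\dots,x_j\in V$, let $Z$ be their span and let $\omega=(\sum_l|Ax_l|^2)^{1/2}$. For $z\in Z$, $v\in V$ and functions $h$, put
\[
\|z\|_E^2=\int_E\omega^{p-2}|Az|^2\dd\nu,\qquad\Psi_Q(v)=\int_Q\Phi_\omega(|Av|)\dd\nu,\qquad\rho(h)=\int\Phi^*_\omega(|h|)\dd\nu .
\]
For $z\in Z$, the products $\omega^{p-2}Az$ and $\omega^{p-2}|Az|^2$ are set to zero where $\omega=0$. Call $z$ \emph{bounded} if $z=\sum\lambda_lx_l$ with $|\lambda_l|\lesssim1$. In that case $|Az|\lesssim\omega$, and therefore
\begin{equation}\label{e:bdd}
\Psi_Q(z)\sim\|z\|_Q^2\sim\rho(\one_Q\omega^{p-2}Az).
\end{equation}
The data $(x_1,\dots,x_j;g)$ are \emph{admissible} on $\cT$ if, for every $Q\in\cT$:
\begin{itemize}
\item[(A1)] $\sum_l\lambda_l^2\|x_l\|_Q^2\lesssim\|\sum_l\lambda_lx_l\|_Q^2$ for all real $\lambda_l$, and $0<\|x_j\|_Q\lesssim\|x_l\|_Q$ for all $l$;
\item[(A2)] $\xi_Q(g)=\xi_Q(\omega^{p-2}Ay_Q+r_Q)$ for some bounded $y_Q\in Z$ and some function $r_Q$ with $\rho(r_Q)\lesssim\|x_j\|_Q^2$.
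\end{itemize}
For $j=0$ there is no condition, and $\omega=0$. By (A1), $j\le N$, and every $z\in Z$ with $\|z\|_Q\lesssim\|x_j\|_Q$ is bounded. The implicit constants at level $j+1$ will be determined by those at level $j$.

\begin{lemma}\label{l:ind}
For admissible data there are trees $\cC_i$ and test functions $b_i$ satisfying \textup{(a)} and \textup{(b)}, and functions $\omega_i\ge0$, such that
\begin{equation}\label{e:cost}
\sum_i\int|b_i|^2\omega_i^{2-p}\dd\nu\lesssim\rho(g),\qquad|b_i|\lesssim\omega_i^{p-1}\lesssim\omega^{p-1}+\max_{i'}|b_{i'}|\ \text{ on }Q_i .
\end{equation}
\end{lemma}

Proposition \ref{p:key} follows from the case $j=0$, because $(p-1)(q-2)=2-p$. If $q\ge2$, then $|b_i|^q\lesssim|b_i|^2\omega_i^{2-p}$. If $q<2$ and $\Sigma^2=\sum|b_i|^2$, then $\Sigma^q=\sum|b_i|^2\Sigma^{q-2}\lesssim\sum|b_i|^2\omega_i^{2-p}$. In both cases \eqref{e:cost} gives (c).

\subsection{Proof of Lemma \ref{l:ind}}
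We argue by downward induction on $j$. Let $J$ be the top of $\cT$.

\smallskip\noindent\emph{Step 1: projection onto $Z$.}
Let $z_Q\in Z$ be the vector such that $\zeta_Q=\xi_Q(g-h_Q)$ vanishes on $Z$, where $h_Q=\one_Q\omega^{p-2}Az_Q$. For $j=0$, $z_Q=0$. Put
\[
e_Q=\sup_{v\in V}\big[\zeta_Q(v)-\Psi_Q(v)\big].
\]
We claim that, for $j\ge1$,
\begin{equation}\label{e:zb}
z_Q\text{ is bounded},\qquad e_Q\lesssim\|x_j\|_Q^2 .
\end{equation}
Let $z\in Z$ with $\|z\|_Q=\|x_j\|_Q$. By (A2) and \eqref{e:bdd}, the inner product of $z_Q-y_Q$ and $z$ associated with $\|\cdot\|_Q$ equals
\[
\xi_Q(r_Q)(z)\le\rho(r_Q)+\Psi_Q(z)\lesssim\|x_j\|_Q^2 .
\]
So $\|z_Q-y_Q\|_Q\lesssim\|x_j\|_Q$, and $z_Q$ is bounded. Next, $\zeta_Q=\xi_Q(r_Q+\omega^{p-2}A(y_Q-z_Q))$, and the bound on $e_Q$ follows from Young's inequality.

\smallskip\noindent\emph{Step 2: variation of the projections.}
For any $\cF\subset\cT$ containing $J$,
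\begin{equation}\label{e:var}
\|z_J\|_J^2+\sum_{F\in\cF}\Big(\|z_F\|_{E_F}^2+\sum_{F'}\|z_{F'}-z_F\|_{F'}^2\Big)\lesssim\rho(g).
\end{equation}
To see this, note that $2\xi_Q(g)(z)-\|z\|_Q^2=\|z_Q\|_Q^2-\|z_Q-z\|_Q^2$ for $z\in Z$. Apply this with $z=z_F$, on $F$ and on its children:
\[
\|z_F\|_F^2=\sum_{F'}\big(\|z_{F'}\|_{F'}^2-\|z_{F'}-z_F\|_{F'}^2\big)+2\int_{E_F}g\cdot Az_F\dd\nu-\|z_F\|_{E_F}^2 .
\]
As $z_F$ is bounded, Young's inequality bounds the integral term by $\frac12\|z_F\|_{E_F}^2+C\rho(g\one_{E_F})$. Summing over $F$ gives \eqref{e:var}.

Now define
\[
\delta_F=(g-h_F)\one_{E_F}+\sum_{F'}(h_{F'}-h_F)\one_{F'} .
\]
By additivity of $\xi$, and by \eqref{e:bdd} and \eqref{e:var},
\begin{equation}\label{e:delta}
\zeta_F=\sum_{F'}\zeta_{F'}+\xi_F(\delta_F),\qquad\sum_{F\in\cF}\rho(\delta_F)\lesssim\rho(g).
\end{equation}

\smallskip\noindent\emph{Step 3: the stopping family.}
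The functional $\zeta_Q$ vanishes on $\{v:\one_QAv=0\}$, and $\Psi_Q$ is coercive modulo this subspace. So the supremum $e_Q$ is attained at some $v_Q$; we take $v_Q=0$ if $e_Q=0$. The first-order condition and the equality case of Young's inequality show that
\[
b_Q=\one_Q(\omega^2+|Av_Q|^2)^{\frac p2-1}Av_Q\quad\text{satisfies}\quad\xi_Q(b_Q)=\zeta_Q,\quad\rho(b_Q)=e_Q\sim\Psi_Q(v_Q).
\]
Construct $\cF$, starting from $J$, by taking as children of $F$ the maximal cubes $Q\in\cT$, $Q\subsetneq F$, such that
\[
\zeta_Q(v_F)-\Psi_Q(v_F)\le\tfrac12e_Q .
\]
By \eqref{e:delta} and Young's inequality,
\begin{align*}
e_F&\le\sum_{F'}\big[\zeta_{F'}(v_F)-\Psi_{F'}(v_F)\big]+\xi_F(\delta_F)(v_F)\\
&\le\tfrac12\sum_{F'}e_{F'}+\tfrac14e_F+C\rho(\delta_F).
\end{align*}
Since $\cF$ is finite, summing and absorbing gives
\begin{equation}\label{e:pack}
\sum_{F\in\cF}e_F\lesssim\rho(g).
\end{equation}
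Put $g_F=\delta_F+\sum_{F'}b_{F'}$. On each child $F'$ we have $\xi_{F'}(g_F)=\xi_{F'}(g-h_F)$, and $g_F=g-h_F$ on $E_F$. Hence
\begin{equation}\label{e:split}
\xi_Q(g)=\xi_Q(h_F)+\xi_Q(g_F),\qquad Q\in\cC(F).
\end{equation}
If $e_F=0$, then $\cC(F)=\{F\}$ and $\xi_F(g_F)=\zeta_F=0$. This happens for every $F$ when $j=N$, so the induction hypothesis is not needed in that case.

\smallskip\noindent\emph{Step 4: a new admissible vector.}
Suppose $e_F>0$, and let $x=v_F$. We show that $(x_1,\dots,x_j,x;g_F)$ is admissible on $\cC(F)$. Objects built from the longer list carry a tilde, so that $\tilde\omega^2=\omega^2+|Ax|^2$.

Fix $Q\in\cC(F)$. Then $e_Q\ge\zeta_Q(x)-\Psi_Q(x)>\frac12e_Q$, so $e_Q>0$. For $z\in Z$ we have $\zeta_Q(x+z)=\zeta_Q(x)$. Young's inequality, applied to $b_Q$, gives
\[
\Psi_Q(x)<\zeta_Q(x)\le\tfrac12\Psi_Q(x)+Ce_Q,\qquad\tfrac12e_Q<\zeta_Q(x+z)\le\tfrac14e_Q+C\Psi_Q(x+z).
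\]
Therefore
\begin{equation}\label{e:angle}
\Psi_Q(x)\sim e_Q\lesssim\Psi_Q(x+z),\qquad z\in Z .
\end{equation}
By \eqref{e:shift}, $\tilde\Psi_Q(v)+e_Q\sim\Psi_Q(v)+e_Q$ for all $v\in V$. Applying this to a large constant multiple of $v$, and using doubling, we find that
\begin{equation}\label{e:comp}
\Psi_Q(v)\gtrsim e_Q\implies\tilde\Psi_Q(v)\sim\Psi_Q(v).
\end{equation}
Write $\|\cdot\|_\sim$ for the new norm on $Q$. From \eqref{e:bdd}, \eqref{e:angle} and \eqref{e:comp} we get $\|x\|_\sim^2\sim e_Q$. For $j=0$ this already gives (A1).

Let $j\ge1$. By \eqref{e:zb}, we may apply \eqref{e:comp} to any $z\in Z$ with $\|z\|_Q=\|x_j\|_Q$. By homogeneity, $\|z\|_\sim\sim\|z\|_Q$ on $Z$. In particular $\|x\|_\sim\lesssim\|x_l\|_\sim$ for all $l$. If $z\in Z$ and $\|z\|_\sim\le2\|x\|_\sim$, then $z$ is bounded, and
\[
\|x+z\|_\sim^2\sim\tilde\Psi_Q(x+z)\gtrsim e_Q\sim\|x\|_\sim^2 .
\]
If $\|z\|_\sim>2\|x\|_\sim$, the same lower bound follows from the triangle inequality. Thus $\|x+z\|_\sim\gtrsim\|x\|_\sim+\|z\|_\sim$ for all $z\in Z$, which proves (A1).

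For (A2), let $y=z_Q-z_F$, which is bounded. By \eqref{e:split},
\[
\xi_Q(g_F)=\xi_Q(\tilde\omega^{p-2}Ay+\tilde r),\qquad\tilde r=b_Q+\one_Q(\omega^{p-2}Ay-\tilde\omega^{p-2}Ay).
\]
Since $|Ay|\lesssim\omega$, the last term is $\lesssim\tilde\omega^{p-2}|Ax|$. This follows from the mean value theorem where $|Ax|\le\omega$, and from $\tilde\omega\sim|Ax|$ elsewhere. By \eqref{e:shift}, $\tilde\rho(b_Q)\lesssim e_Q+\Psi_Q(x)$. Hence $\tilde\rho(\tilde r)\lesssim e_Q\sim\|x\|_\sim^2$, as required.

\smallskip\noindent\emph{Step 5: conclusion.}
Apply the induction hypothesis to $g_F$ on each $\cC(F)$ with $e_F>0$. By \eqref{e:shift},
\[
\tilde\rho(g_F)\lesssim\rho(\delta_F)+\sum_{F'}e_{F'}+e_F .
\]
The sum of these quantities over $F$ is $\lesssim\rho(g)$, by \eqref{e:delta} and \eqref{e:pack}. We also add to our family the tree $\cC(F)$ and the test function $b_F$, with $\omega_i=\tilde\omega$ and zero coefficients in (b). It contributes $\sim e_F$ to the sum in \eqref{e:cost}. Since $\tilde\omega^{p-1}\lesssim\omega^{p-1}+|b_F|$ on $F$, the pointwise bounds in \eqref{e:cost} are preserved.

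It remains to represent the first term of \eqref{e:split}. For $Q\in\cC(F)$ write $z_F=\sum_l\lambda_Q^lx_l$. Fix $l$, and form a family $\mathcal G$, starting from $J$, in which the children of $G$ are the maximal cubes $Q\subsetneq G$ with $|\lambda_Q^l|>2|\lambda_G^l|$. Then $\mathcal G\subset\cF$, so $\lambda_G^l$ is the $l$-th coordinate of $z_G$. For each child $G'$ we have $|\lambda^l_{G'}|\le2|\lambda^l_{G'}-\lambda^l_G|$. Thus (A1) and \eqref{e:var}, applied to $\mathcal G$, give
\[
\sum_{G\in\mathcal G}|\lambda_G^l|^2\|x_l\|_G^2\lesssim\rho(g).
\]
We use the trees determined by $\mathcal G$ and the test functions $2\lambda_G^l\one_G\omega^{p-2}Ax_l$, with $\omega_i=\omega$, for $l=1,\dots,j$. This level adds at most $j+1$ to the overlap, so (a) holds as well.\qed

\section{Proof of Theorem \ref{t:A}}\label{s:A}

\subsection{Necessity}
By Khintchine's inequality, \eqref{e:main} extends to $\ell^2$-valued functions. For a test pair, all derivatives of $\phi_QP$ of order at most $k$ are $\lesssim|P|_Q\one_{3Q}$. For $f\in C_c^\infty(Q)$ with $Q$ small, they are $\lesssim\M(\nabla^kf)$. The Fefferman--Stein inequality now gives \eqref{F2} and \eqref{D2}. These contain \eqref{F} and \eqref{D}.

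\subsection{Passage to a tree}\label{ss:tree}
Assume \eqref{F}. By Proposition \ref{p:rem} it suffices to bound $L$. Decompose $f$ by \eqref{e:atoms} with $\ell_0=\frac14$. By the three lattice theorem \cite{LN}, the cubes $3Q$ split into $3^d$ families, each contained in a dyadic lattice. Since $L$ is local, Fatou's lemma reduces matters to the estimate
\begin{equation}\label{e:goal}
\|Lf_t\|_{L^p(w)}\lesssim\|\sS t\|_{L^p(w)},\qquad f_t=\sum_{Q\in\cT}t_Q\ell(Q)^k\alpha_Q .
\end{equation}
Here $\cT$ is a tree with small top $J$, and $\alpha_Q$ is now a bump on $Q$ itself.

We shall need the inequality
\begin{equation}\label{e:quad}
\Big\|\Big(\sum_{Q\in\cT}t_Q^2m_Q^2\Big)^{1/2}\Big\|_{L^p(w)}\lesssim\|\sS t\|_{L^p(w)} .
\end{equation}
For $p>2$ it follows from \eqref{F2} and \eqref{e:mpoint}, and this is the only use of \eqref{F2} beyond \eqref{F}. For $p\le2$ it follows from the next lemma, since $\ell^p\subset\ell^2$. Put $\tau_Q=(\sum_{R\in\cT,\,R\supset Q}t_R^2)^{1/2}$.

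\begin{lemma}\label{l:tau}
Under \eqref{F}, $\sum_{Q\in\cT}\tau_Q^p\|m_Q\|_{L^p(w)}^p\lesssim\|\sS t\|_{L^p(w)}^p$.
\end{lemma}
\begin{proof}
Form a stopping family in which the children of $G$ are the maximal cubes with $\tau_Q>2\tau_G$. We have $\sum_{Q\in\cD(G)}m_Q^p\lesssim m_G^p$. By \eqref{e:morrey}, the sum is therefore $\lesssim\sum_G\tau_G^pw(G)$. Finally, $\sum_G\tau_G^p\one_G\lesssim(\sS t)^p$ by geometric growth.
\end{proof}

For each $Q\in\cT$ choose $P_Q\in\PP_{k-1}$ such that
\[
u_{Q,\gamma}=\one_Q\,\partial^\gamma\big(\ell(Q)^k\alpha_Q-P_Q\big)\quad\text{has zero $\mu_\gamma$-mean on $Q$, for all }|\gamma|\le k-1 .
\]
If $\mu_\gamma(Q)=0$, use Lebesgue measure instead. The system is triangular in the coefficients of $P_Q$ around $c(Q)$, and solving it in decreasing order of $|\gamma|$ gives $|P_Q|_Q\lesssim1$. Define
\[
\sH t=\sum_{Q\in\cT}t_Q\one_Q\cL P_Q .
\]

\begin{lemma}\label{l:mart}
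Under \eqref{F} and \eqref{e:quad}, both $Lf_t-\sH t$ and $\cL f_t-\sH t$ have $L^p(w)$ norm $\lesssim\|\sS t\|_{L^p(w)}$.
\end{lemma}
\begin{proof}
We have $Lf_t-\sH t=\sum_\gamma a_\gamma\sum_Qt_Qu_{Q,\gamma}$. Fix $\gamma$ and expand $u_{Q,\gamma}$ into $\mu_\gamma$-martingale differences $\Delta_S$, $S\in\cD(Q)$. The function $u_{Q,\gamma}$ is Lipschitz on $Q$ with constant $\lesssim\ell(Q)^{k-|\gamma|-1}$. Hence $|\Delta_Su_{Q,\gamma}|\lesssim2^{-i}\ell(Q)^{k-|\gamma|}\one_S$ when $\ell(S)=2^{-i}\ell(Q)$. For fixed $i$, each $S$ comes from one $Q$ only. Burkholder's inequality, applied for each $i$, gives
\[
\Big\|\sum_Qt_Qu_{Q,\gamma}\Big\|_{L^p(\mu_\gamma)}\lesssim\sum_{i\ge0}2^{-i}\Big\|\Big(\sum_Qt_Q^2\ell(Q)^{2(k-|\gamma|)}\one_Q\Big)^{1/2}\Big\|_{L^p(\mu_\gamma)} .
\]
The first claim now follows from \eqref{e:quad}. The second follows from the first, Proposition \ref{p:rem} and \eqref{e:synth}.
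\end{proof}

It remains to bound $\sH$. Let $g\in L^{p'}(w)$, and apply Proposition \ref{p:key} with $\mathrm d\nu=w\dd x$, $V=\PP_{k-1}$ and $AP=\one_J\cL P$. The test functions belong to $\mathfrak T(Q_i)$, and
\begin{equation}\label{e:pair}
\Big|\int\sH t\cdot g\,w\Big|=\Big|\sum_Qt_Q\,\xi_Q(g)(P_Q)\Big|\le\sum_i\sum_{Q\in\cC_i}|t_Q\,\xi_Q(b_i)(P_Q)| .
\end{equation}
Given $\mathcal E_i\subset\cC_i$, choose signs so that the sequence $t^i=(\pm t_Q\one_{\mathcal E_i}(Q))$ satisfies
\begin{equation}\label{e:signs}
\sum_{Q\in\mathcal E_i}|t_Q\,\xi_Q(b_i)(P_Q)|=\int\cL f_{t^i}\cdot b_i\,w-\int(\cL f_{t^i}-\sH t^i)\cdot b_i\,w .
\end{equation}
Note that $f_{t^i}\in C_c^\infty(Q_i)$.

\subsection{Sufficiency for $p>2$}
Take $\mathcal E_i=\cC_i$. By Khintchine's inequality, \eqref{e:synth} and Lemma \ref{l:mart} extend to $\ell^2$-valued sequences. Summing \eqref{e:signs} and using \eqref{D2}, we bound \eqref{e:pair} by a multiple of
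\[
\|(\sS t^i)\|_{L^p(w;\ell^2)}\|(b_i)\|_{L^{p'}(w;\ell^2)}\lesssim\|\sS t\|_{L^p(w)}\|g\|_{L^{p'}(w)} .
\]
The last step uses (a) and (c) of Proposition \ref{p:key}. This proves \eqref{e:goal}.

\subsection{Sufficiency for $p\le2$}
Now (c) reads $\sum_i\|b_i\|^{p'}_{L^{p'}(w)}\lesssim\|g\|^{p'}_{L^{p'}(w)}$. Let $\mathcal E_i=\{Q\in\cC_i:\tau_Q>2\tau_{Q_i}\}$.

For $Q\in\cC_i\setminus\mathcal E_i$ we have $|t_Q|\le2\tau_{Q_i}$ and $|\one_Q\cL P_Q|\lesssim m_Q$. Since $\sum_{Q\in\cD(Q_i)}m_Q\lesssim m_{Q_i}$, these cubes contribute to \eqref{e:pair} at most a multiple of
\[
\sum_i\tau_{Q_i}\|m_{Q_i}\|_{L^p(w)}\|b_i\|_{L^{p'}(w)} .
\]
This is $\lesssim\|\sS t\|_{L^p(w)}\|g\|_{L^{p'}(w)}$, by H\"older's inequality, (a) and Lemma \ref{l:tau}.

By \eqref{e:signs}, \eqref{D}, \eqref{e:synth} and Lemma \ref{l:mart}, the cubes of $\mathcal E_i$ contribute $\lesssim\|\sS t^i\|_{L^p(w)}\|b_i\|_{L^{p'}(w)}$. It is thus enough to show that $\sum_i(\sS t^i)^p\lesssim(\sS t)^p$ pointwise.

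Suppose $\sS t^i(x)\ne0$, and let $Q$ be the smallest cube of $\cC_i$ containing $x$. Then $\tau_Q>2\tau_{Q_i}$, so
\[
\sS t^i(x)^p\le\tau_Q^p\le2(\tau_Q^p-\tau_{Q_i}^p).
\]
Along the chain of cubes containing $x$, the quantity $\tau^p$ increases to $\sS t(x)^p$. The right side is twice its increment over the segment of that chain lying in $\cC_i$. These segments have bounded overlap by (a), which gives the claim. Theorem \ref{t:A} is proved.\qed

\section{Carleson conditions on the symbols}

\subsection{Scalar trace inequalities}
The next two lemmata are dyadic forms of Wolff's inequality \cite{HW} and of the Kerman--Sawyer theorem \cite{KS}. We include their short proofs.

\begin{lemma}\label{l:wolff}
Let $n>0$, let $\nu$ be a finite measure, and put $s_Q=\ell(Q)^{n-d}\nu(Q)$ for $Q$ in a tree. For each $0<r\le\infty$,
\[
\|(s_Q\one_Q)\|^{p'}_{L^{p'}(\sigma;\ell^r)}\sim\sum_Qs_Q^{p'}\sigma(Q).
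\]
\end{lemma}
\begin{proof}
The right side is the case $r=p'$. By monotonicity in $r$, it suffices to bound the norm for $r\le1$ by the norm for $r=\infty$. Jensen's inequality on each generation gives $\sum_{Q\subset R}|Q|s_Q^r\lesssim|R|s_R^r$. With $s_Q^*=\max_{R\supset Q}s_R$, the numbers $\kappa_Q=|Q|(s_Q/s_Q^*)^r$ therefore satisfy the hypothesis of \eqref{e:cet}. For $h\ge0$ it follows that
\[
\int h\sum_Qs_Q^r\one_Q\lesssim\int\big(\sup_Qs_Q\one_Q\big)^r\,\M h .
\]
Conclude by duality, since $\sigma\in A_{p'/r}$.
\end{proof}

Denote by $\mathrm C(\mu,n,p)$ condition \eqref{C} for a single locally finite measure $\mu$, with $n>0$ in place of $k-|\gamma|$.

\begin{lemma}\label{l:trace}
For $r=1$, and also for $r=\infty$, condition $\mathrm C(\mu,n,p)$ is equivalent to the validity of
\[
\Big\|\sum_Qt_Q\ell(Q)^n\one_Q\Big\|_{L^p(\mu)}\lesssim\|(t_Q\one_Q)\|_{L^p(w;\ell^r)},\qquad t_Q\ge0,
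\]
on all trees with small top.
\end{lemma}
\begin{proof}
Pairing the sum with $g\ge0$ gives $\sum t_Qs_Q|Q|$, where $s_Q$ is formed from $\nu=g\mu$. This is at most $\|\sup t_Q\one_Q\|_{L^p(w)}\|\sum s_Q\one_Q\|_{L^{p'}(\sigma)}$. Lemma \ref{l:wolff} and the Carleson embedding theorem for $\mu$ show that $\mathrm C(\mu,n,p)$ implies the inequality for $r=\infty$, and hence for $r=1$.

Conversely, assume the inequality for $r=1$ and take $g=\one_J$. Write $\sup s_Q\one_Q=\sum s_Q\one_{X_Q}$ with disjoint sets $X_Q\subset Q$. Given $h\ge0$, put $t_Q=|Q|^{-1}\int_{X_Q}h$. By duality with $\M$, $\|\sum t_Q\one_Q\|_{L^p(w)}\lesssim\|h\|_{L^p(w)}$. It follows that $\|\sup s_Q\one_Q\|_{L^{p'}(\sigma)}\lesssim\mu(J)^{1/p'}$, and Lemma \ref{l:wolff} applies.
\end{proof}

\subsection{Proof of Theorem \ref{t:B}}
We have $|a_\gamma\partial^\gamma f_t|\lesssim|a_\gamma|\sum_Q|t_Q|\ell(Q)^{k-|\gamma|}\one_Q$. So \eqref{C} and Lemma \ref{l:trace} give \eqref{e:goal} for each term of $L$ separately. This proves sufficiency.

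Now assume \eqref{e:main}. Then \eqref{F} holds, and $L:W^{k,p}(w)\to L^p(w)$ is bounded by Proposition \ref{p:rem}. If $k=1$, then $Lf=a_0f$. Taking $f=\sum t_Q\ell(Q)\phi_Q$ and using \eqref{e:synth} and Lemma \ref{l:trace}, we obtain \eqref{C}.

Let $k\ge2$, $w=1$ and $p>d-1$. With $n=k-|\gamma|$, the summand in \eqref{C} is $\mu_\gamma(Q)\,[\ell(Q)^{np-d}\mu_\gamma(Q)]^{p'-1}$. If $np>d$, then \eqref{C} follows from \eqref{e:morrey} by summing a geometric series, and $a_\gamma\partial^\gamma$ is bounded. This covers every $n\ge2$, and also $n=1$ if $p>d$. We may therefore assume that $d-1<p\le d$ and that $L_1=\sum_{|\gamma|=k-1}a_\gamma\partial^\gamma$ is bounded.

Choose finitely many unit vectors $e$ such that the functions $a_e=\sum_{|\gamma|=k-1}e^\gamma a_\gamma$ satisfy $\max_e|a_e|\sim\sum_{|\gamma|=k-1}|a_\gamma|$. Partition $\R^d$ into sets $X_e$ on which $|a_e|$ is the maximum. By Lemma \ref{l:trace}, it suffices to prove $\mathrm C(\one_{X_e}|a_e|^p,1,p)$ for each $e$. Fix $e$ and a small cube $J$, and set
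\[
g=\one_{J\cap X_e}|a_e|^{p-2}a_e,\qquad\mathrm d\mu=|g|^{p'}\dd x,\qquad s_Q=\ell(Q)^{1-d}\mu(Q).
\]
Let $\mathcal E=\sum|Q|s_Q^{p'}$, the sum being over finitely many initial generations of $\cD(J)$. We must show that $\mathcal E\lesssim\mu(J)$.

Fix $d-p<\eta<1$ and a large number $\Lambda=2^m$. By \eqref{e:morrey}, the first $m$ generations contribute at most $C_\Lambda\mu(J)$. Call a cube of a later generation \emph{good} if $\mu(\Lambda Q)\le\Lambda^\eta\mu(Q)$, and \emph{bad} otherwise. Grouping the bad cubes by their $m$-th ancestor $R$, we see that they contribute at most
\[
\Lambda^{-(\eta-d+p)(p'-1)}\sum_R\mu(R)\big[\ell(R)^{p-d}\mu(3R)\big]^{p'-1}\lesssim\Lambda^{-(\eta-d+p)(p'-1)}\mathcal E .
\]
This is less than $\mathcal E/2$ when $\Lambda$ is large.

For good $Q$, choose a function $\psi_Q$ on $\R$, vanishing near $-\infty$, as follows. Its derivative $\psi_Q^{(k-1)}$ is a nonnegative bump on an interval of length $\sim\ell(Q)$, equal to one on $\{x\cdot e:x\in Q\}$. Put $f_Q(x)=\psi_Q(x\cdot e)\,\phi_{\Lambda Q/3}(x)$. For $j\le k-2$ and $x\in\Lambda Q$, we have $|\psi_Q^{(j)}(x\cdot e)|\lesssim\ell(Q)(\Lambda\ell(Q))^{k-2-j}$. Hence on $X_e$
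\[
L_1f_Q=a_e\,\psi_Q^{(k-1)}(x\cdot e)\,\phi_{\Lambda Q/3}+O\big(\Lambda^{-1}|a_e|\one_{\Lambda Q}\big).
\]
For large $\Lambda$, it follows that
\[
\int g\cdot L_1f_Q\ge\mu(Q)-C\Lambda^{\eta-1}\mu(Q)\ge\tfrac12\mu(Q).
\]
Let $f=\sum_{Q\text{ good}}s_Q^{p'-1}\ell(Q)f_Q$. By \eqref{e:synth} and Lemma \ref{l:wolff} with $r=2(p'-1)$, we have $\|f\|^p_{W^{k,p}}\lesssim_\Lambda\mathcal E$. Therefore
\[
\sum_{Q\text{ good}}|Q|s_Q^{p'}\le2\int g\cdot L_1f\lesssim\mu(J)^{1/p'}\mathcal E^{1/p}.
\]
Altogether $\mathcal E\lesssim\mu(J)+\mu(J)^{1/p'}\mathcal E^{1/p}$, which gives $\mathcal E\lesssim\mu(J)$.\qed

\begin{proof}[Proof of Corollary \ref{c:B}]
The term $Q=J$ in \eqref{C} gives \eqref{e:morrey}, and hence \eqref{F} for $P\in\PP_{k-1}$. The remaining test pairs have $3Q\subset\Omega$. For them $T_\Omega(\phi_QP)=T(\phi_QP)$ on $\Omega$, so \eqref{F} follows from the boundedness of $T$. Now apply Theorem \ref{t:B}.
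\end{proof}

\subsection{Proof of Theorem \ref{t:C}}
The hypotheses force $d\ge3$. Let $\Omega=\{x_d>0\}$, and write $x=(x_1,x')$. Put $D=d-1-p\in[0,d-2)$. Choose a compact Ahlfors $D$-regular set $E\subset\R^{d-2}$, a single point if $D=0$. For $j\ge1$ let $Y_j$ be a maximal $2^{-j}$-separated subset of $E$. Fix $s>0$ and a nonzero smooth function $\chi$ on $\R^{d-1}$ supported in $B(0,\frac1{10})$. Define
\[
h_j(x)=j^{-\frac{s+1}p}2^{-j(k-1)}\sum_{y\in Y_j}\chi\big(2^jx'-(2^jy,1)\big),\qquad
Tf=\sum_{j\ge1}h_j\,\partial_1^{k-1}\big(\Theta_{2^{-j-1}}*f\big).
\]
All the bumps have disjoint supports. Thus $|Tf|\lesssim\M f$, and the kernel of $T$ satisfies Calder\'on--Zygmund estimates of every order. It vanishes outside $\Omega\times\Omega$, so $T=T_\Omega$.

Let $h=\sum_jh_j$. For $P\in\PP_{k-1}$ we have $TP=h\,\partial_1^{k-1}P$, and hence $L=(\nabla^kh)\,\partial_1^{k-1}$. The Leibniz rule and the inequality $|\Theta_\varepsilon*u-u|\lesssim\varepsilon\M(\nabla u)$ give
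\begin{equation}\label{e:exrem}
|\cL f-Lf|\lesssim\M(\nabla^kf).
\end{equation}

Let $\mathrm d\mu=|\nabla^kh|^p\dd x$. Each bump of $h_j$ carries $\mu$-mass $\sim j^{-s-1}2^{-jD}$ per unit length in $x_1$. Suppose $\ell(Q)\sim2^{-i}$ with $i\ge1$. For $j\ge i$, the cube $Q$ meets $\lesssim2^{(j-i)D}$ bumps of $h_j$. For $j<i$, the density of $\mu$ on these bumps is $\lesssim j^{-s-1}2^{jp}$. Summing in $j$,
\begin{equation}\label{e:dens}
\vartheta_Q:=\ell(Q)^{p-d}\mu(Q)\lesssim i^{-s}.
\end{equation}
Together with \eqref{e:exrem}, this proves \eqref{F}.

Every $b\in\mathfrak T(Q)$ is a multiple of $\one_Q|\nabla^kh|^{p-2}\nabla^kh$. For $f\in C_c^\infty(Q)$, the integral $\int Lf\cdot b$ is thus a multiple of $\int\partial_1^{k-1}f\dd\mu$. This vanishes, since $k\ge2$ and $\mu$ is invariant under translations in $x_1$. By \eqref{e:exrem}, conditions \eqref{D} and \eqref{D2} hold.

By Theorem \ref{t:A}, estimate \eqref{e:main} holds for all $s>0$ when $p\le2$. When $p>2$, \S\ref{s:A} shows that it is equivalent to \eqref{e:quad}. Here \eqref{e:quad} reads
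\[
\Big\|\sum_Qt_Q^2\ell(Q)^2\one_Q\Big\|_{L^{p/2}(\mu)}\lesssim\Big\|\sum_Qt_Q^2\one_Q\Big\|_{L^{p/2}} .
\]
By Lemma \ref{l:trace}, this is $\mathrm C(\mu,2,p/2)$. On the other hand, \eqref{C} is $\mathrm C(\mu,1,p)$. For $r>1$, condition $\mathrm C(\mu,p/r,r)$ states that
\begin{equation}\label{e:Cr}
\sum_{Q\in\cD(J)}\mu(Q)\,\vartheta_Q^{r'-1}\lesssim\mu(J).
\end{equation}
By \eqref{e:dens}, it holds if $s>r-1$.

We check that \eqref{e:Cr} fails if $s<r-1$. Let $J$ have side $2^{-i_0}$ and center in $\R\times E\times\{0\}$. For $i\ge i_0+C$, the bumps with $j\ge i$ give $J$ a mass $\gtrsim\ell(J)^{d-p}i^{-s}$. This mass is carried by $\lesssim2^{(i-i_0)(d-p)}$ cubes of side $2^{-i}$. By H\"older's inequality, these cubes contribute $\gtrsim\ell(J)^{d-p}i^{-sr'}$ to \eqref{e:Cr}. Summing over $i_0+C\le i\le2i_0$ and using \eqref{e:dens}, we find that the ratio of the two sides of \eqref{e:Cr} is $\gtrsim i_0^{1-s/(r-1)}$. This is unbounded as $i_0\to\infty$.

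Part (i) follows by choosing $\max\{0,\frac p2-1\}<s<p-1$. Part (ii) follows by choosing $0<s<\frac p2-1$.\qed

\begin{remark}\label{r:tree}
In this example, the symbols of \cite{DGW} with $\gamma=(k-1,0,\dots,0)$ are $(k-1)!\,\partial^\alpha h$, $|\alpha|=k$. Order the Whitney cubes of the half-space by vertical chains. Their shadows are then comparable to boxes resting on the boundary, and the lower bound just proved is a sum over such boxes. So in part (i) the tree Carleson norm $\mathrm{Carl}^{1,p}(\Omega)$ of one of these symbols is infinite, although \eqref{e:main} holds.
\end{remark}

\end{document}
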